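\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DS}{\mathscr{D}}

\begin{document}

\title[The index theorem on $S^1$-semi-free quotients]{A short proof of the index theorem for Dirac-Schr\"odinger operators on $S^1$-semi-free quotients}
\author{Claude}
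\date{Autonomous unpublished manuscript}

\begin{abstract}
Orduz introduced a Dirac-Schr\"odinger operator on the orbit space of a semi-free circle action on a closed oriented $(4k+1)$-manifold. He showed that, under the Witt condition, its index equals Lott's equivariant signature and the integral of the $L$-form. We give a short proof of this theorem for an arbitrary invariant metric. It uses no parametrix, no boundary value problem and no eta invariant. We also show that the Witt condition is needed: when it fails, the operator is still essentially self-adjoint, but it is never discrete and it need not have an index.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Description of the problem}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $4k+1$ with an effective, semi-free, isometric action of $S^1=\R/2\pi\mathbb{Z}$. Put $M_0=M-M^{S^1}$ and give $X=M_0/S^1$ the quotient metric $g$. A component $F$ of the fixed point set has even codimension $2N+2$, and near $F$ the orbit space is a bundle of cones over $\C P^N$. The {\em Witt condition} says that $N$ is odd for every $F$.

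Let $V$ be the generating vector field. We identify basic forms on $M_0$ with forms on $X$ and write
\[
\rho=|V|,\qquad \theta=V^\flat/\rho^2,\qquad \kappa=-d\log\rho,\qquad \varphi_0=\rho\,d\theta .
\]
Orient $X$ by $\vol_M=\vol_X\wedge\rho\theta$. Lott \cite{L00} defined the {\em equivariant signature} $\sigma_{S^1}(M)$ as the signature of the pairing $\int_M\theta\wedge\omega\wedge\omega'$ on compactly supported basic cohomology. Equivalently, it is the signature of
\[
Q(\omega,\omega')=\int_X\omega\wedge\omega'\quad\text{on } H^{2k}_c(X;\R).
\]
He proved that $\sigma_{S^1}(M)=\int_XL(TX,g)+\eta(M^{S^1})$, where the eta invariant vanishes in the Witt case.

To realize this number as an index, Orduz \cite{O17,O18} constructed the operators
\[
\DS=D+\tfrac12c(\kappa)\varepsilon,\qquad
\DS'=\DS-\tfrac12\widehat c(\varphi_0)(1-\varepsilon)
\]
on the space $\Omega_c(X)$ of compactly supported complex forms. Here $D=d+d^\dagger$, the grading $\varepsilon$ is $(-1)^p$ on $p$-forms, $c(\zeta)=\zeta\wedge-(\zeta\wedge)^\dagger$ and $\widehat c(\zeta)=\zeta\wedge+(\zeta\wedge)^\dagger$. Let $\star$ be the chirality involution of $X$. An essentially self-adjoint operator will be identified with its closure, and called {\em discrete} if its resolvent is compact.

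\begin{THM}\label{THM1}
Each of the operators $\DS$ and $\DS'$ has the following properties:
\begin{enumerate}
\item It anti-commutes with $\star$.
\item It is essentially self-adjoint.
\item Its principal symbol is that of $D$.
\item It is discrete if and only if the Witt condition holds.
\end{enumerate}
\end{THM}

Let $\DS^+$ be the part of $\DS$ mapping the $+1$-eigenspace of $\star$ to the $-1$-eigenspace. The main result of \cite{O17} is the following.

\begin{THM}[Orduz]\label{THM2}
If the Witt condition holds, then $\DS^+$ is Fredholm and
\[
\ind(\DS^+)=\sigma_{S^1}(M)=\int_XL(TX,g).
\]
\end{THM}

Theorem \ref{THM1} corresponds to \cite[Theorem 1]{O17}, with two corrections. First, discreteness is asserted there without the Witt condition. Part (4) shows that this is false, and Example \ref{Ex:S5} shows that the index need not exist in the non-Witt case. Second, \cite{O17} passes from $\DS'$ to $\DS$ by treating $\widehat c(\varphi_0)$ as bounded. For $N\geq1$ it grows like the inverse of the distance to $F$ (Lemma \ref{Lem:Polar}), so we deal with both operators directly.

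\subsection*{Overview of the work}

The only proof of Theorem \ref{THM2} known to us is that of \cite{O17}, condensed in \cite{O18}. It adapts Br\"uning's parametrix \cite{B09}, rescales the links, and splits the index into two boundary value problems by the gluing theorem of \cite{BBC08}. It then compares several spectral boundary conditions and evaluates a Kato index through a theorem of Cheeger and Dai \cite{CD09}. The second equality is Lott's formula, whose proof rests on the Atiyah-Patodi-Singer theorem and on Dai's adiabatic limit formula \cite{D91}. We use none of these results, and argue as follows.

\begin{itemize}
\item Near a fixed point, $\DS$ is a Kato perturbation of the same operator on the Riemannian product of $F$ with the cone over $\C P^N$. On this product, self-adjointness is a question about ordinary differential equations, and one anti-commutation relation gives a Hardy inequality.
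\item We have $\DS=\rho^{-\varepsilon/2}D\rho^{-\varepsilon/2}$. By the Hardy inequality, multiplication by $\rho^{-\varepsilon/2}$ identifies $\ker\DS$ with the $L^2$-harmonic forms. So the index is read off from the kernel.
\item The signature of the harmonic forms is $\sigma_{S^1}(M)$, by Stokes' theorem and a uniform bound for primitives on the shrinking projective bundles around $F$.
\item Since $\dim F$ is odd, a multiple of $F$ bounds together with its normal bundle. This reduces the integral formula to Hirzebruch's signature theorem.
\end{itemize}

Several ingredients have a history. Separation of variables on cones and the role of the spectral gap $(-1/2,1/2)$ go back to Cheeger \cite{Ch80} and Br\"uning and Seeley \cite{BS88}. For $D$ itself, self-adjointness and weighted estimates under a spectral Witt condition are known in much greater generality \cite{B09,ALMP,HLV}. Among these works, that of Hartmann, Lesch and Vertman, which also avoids microlocal methods, is the closest to ours. The equality of the $L^2$-signature with $\sigma_{S^1}(M)$ is a case of the results of \cite{CD09,H05}. Our bound on primitives is an elementary instance of the relation between small eigenvalues and the Leray spectral sequence \cite{MM90,D91}. Computing a signature defect on a filling is a classical device \cite[Section 7]{AS68}, and projective bundles over a cobordism of fixed point sets appear in Lott's work \cite{L00}.

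\subsection*{Organization of the document}

Section \ref{Sect:Lott} describes the metric near the fixed point set and proves the second equality of Theorem \ref{THM2}. A reader who accepts Lott's formula needs only its first subsection. Section \ref{Sect:Local} compares the operators with their product models. Theorem \ref{THM1} is proved in Section \ref{Sect:SA} and the index is computed in Section \ref{Sect:Index}. The letter $C$ denotes constants that may change from line to line.

\section{Lott's signature formula in the Witt case}\label{Sect:Lott}

In this section we fix coordinates near the fixed point set and then prove Lott's formula by a bordism argument.

\subsection{Geometry near the fixed point set}

A component $F\subset M^{S^1}$ is totally geodesic, of dimension $4k-2N-1$. Since the action is semi-free, the normal bundle $E$ of $F$ is a Hermitian bundle of rank $N+1$ on which $S^1$ acts by scalar multiplication, and the normal connection $\nabla^E$ is unitary. Let $r$ be the distance to $M^{S^1}$. Using normal polar coordinates, replace each $F$ by the sphere bundle $S(E)$. This gives a compact manifold $\overline M$ with a free action. The quotient $Z=\overline M/S^1$ has interior $X$, and its boundary components are the projective bundles $\pi:\PP(E)\to F$. Hence $\sigma_{S^1}(M)=\sigma(Z)$.

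Let $Y=\C P^N$ carry the metric $g_Y$ induced from the unit sphere. The {\em product cone}
\[
X_F=F\times(0,\infty)\times Y,\qquad g_0=g_F+dr^2+r^2g_Y,
\]
is the quotient of the Riemannian product $F\times(\C^{N+1}-\{0\})$. For this action $\rho=r$, and $\theta$ is the standard connection form $\theta_0$. The form $\Theta=d\theta_0$ is a multiple of the K\"ahler form of $Y$.

Choose a closed coordinate ball $B\subset F$ and a unitary frame of $E|_B$. The normal exponential map gives coordinates $(y,z)\in B\times\C^{N+1}$ on $M$ for $r=|z|\leq r_0$, where $r_0\leq1$ is small. The set $U=\mathring B\times(0,r_0)\times Y$ is thus open both in $X$ and in $X_F$. We call it a {\em conic chart}.

A tensor on $U$ is {\em regular} if its components in the coframe $dy^a,\,dr,\,r\,d\vartheta^i$ are smooth on $B\times[0,r_0]\times Y$. Here $\vartheta^i$ are local coordinates on $Y$. Regular tensors are bounded. If $A$ is regular then so is $r\nabla^0A$, where $\nabla^0$ is the Levi-Civita connection of $g_0$.

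\begin{lemma}\label{Lem:Polar}
In a conic chart the following tensors are regular:
\[
(g-g_0)/r,\qquad(\rho-r)/r^2,\qquad\theta-\theta_0,\qquad\kappa+dr/r,\qquad\varphi_0-r\Theta.
\]
Moreover, $\theta$ is smooth on $\overline M$ and restricts on $S(E)$ to $\theta_E=\inner{\nabla^Ez}{iz}$, where $z$ is the tautological section.
\end{lemma}

\begin{proof}
The metric $g_M$ and the product metric $g_F+|dz|^2$ agree at $z=0$. So in the coframe $dy,dz$ their difference is $r$ times a smooth function of $(y,r,z/r)$. The same holds in the coframe $dy^a,\,dr,\,r\,d\vartheta^i,\,r\theta_0$, because the transition matrix depends smoothly on $z/r$ alone. The last vector of the dual frame is $V/r$. The first three claims now follow from
\[
(\rho/r)^2=g_M(V/r,V/r),\qquad r\theta=(r/\rho)^2g_M(V/r,\cdot),\qquad g=g_M-\rho^2\theta\otimes\theta .
\]
The next two follow by differentiation, since $r^2\Theta$ is regular.

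Smoothness of $\theta$ on $\overline M$ is now clear, and $\theta=\theta_0$ on the fibers of $S(E)$. Let $\partial_j,\partial_l$ be real coordinate fields in the $z$-directions. At $z=0$ we have $\nabla^M_{\partial_l}\partial_j=0$, and therefore $\partial_l\,g_M(\partial_{y^a},\partial_j)=\inner{\nabla^E_{\partial_{y^a}}\partial_l}{\partial_j}$. It follows that $\theta(\partial_{y^a})=\theta_E(\partial_{y^a})+O(r)$.
\end{proof}

\subsection{Proof of the signature formula}

\begin{theorem}[{Lott \cite{L00}}]\label{Thm:Lott}
The form $L(TX,g)$ extends smoothly to $Z$. In the Witt case its integral is $\sigma_{S^1}(M)$.
\end{theorem}

We divide the proof into four steps.

\subsubsection*{Step 1: Extension of the connection}
The field $\xi=V/\rho$ extends to a smooth unit section of the pullback of $TM$ to $\overline M$. Let $\pr$ be the orthogonal projection onto $\xi^\perp$. The connection
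\[
\pr\circ(\nabla^M-\theta\otimes\nabla^MV)
\]
on $\xi^\perp$ is smooth and invariant, and invariant sections are parallel along $V$. So it descends to $\mathcal T=\xi^\perp/S^1\to Z$. Over $X$ it is the Levi-Civita connection of $g$, by O'Neill's formula. This proves the first assertion.

Along $F$ we have $\nabla^M=\nabla^F\oplus\nabla^E$ and $\nabla^MV=0\oplus i$, while $\xi=iz$ on $S(E)$. Hence, as bundles with connection,
\begin{equation}\label{Eqn:Boundary}
\mathcal T|_{\PP(E)}=\pi^*TF\oplus\mathcal V_E,
\end{equation}
where $\mathcal V_E=(iz)^\perp/S^1$ carries the connection $\pr\circ(\nabla^E-i\theta_E)$. This definition of $\mathcal V_E$ makes sense for any Hermitian bundle with unitary connection, and it commutes with pullbacks. As a bundle, $\mathcal V_E=T_V\PP(E)\oplus\R z$, where $T_V$ denotes the vertical tangent bundle. Rescaling vertical vectors by $1/r$ near the boundary identifies $TZ$ with $\mathcal T$. On the boundary this identification is the splitting of $T\PP(E)$ given by $\nabla^E$, together with $\partial_r\mapsto z$.

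\subsubsection*{Step 2: The signature defect}
For a compact oriented $4k$-manifold $Z'$ and a connection $\nabla$ on $TZ'\oplus\R$, put
\[
\delta(Z')=\int_{Z'}L(\nabla)-\sigma(Z').
\]
This number depends only on the oriented boundary and on the induced connection on $T\partial Z'\oplus\R^2$. It also does not change if that connection is conjugated by a constant element of $O(2)$.

For the second statement, note that such an element extends to an automorphism of $TZ'\oplus\R$: a rotation can be undone across a collar, and the reflection of the added line is defined globally. For the first, take two manifolds with the same boundary data. By Stokes' theorem we may assume that both connections are products on a collar. Glue the manifolds, and apply Hirzebruch's signature theorem and Novikov additivity \cite[Section 7]{AS68}.

\subsubsection*{Step 3: A second filling}
Orient each $F$ so that $\PP(E)$, with the complex orientation of the fibers, has the boundary orientation from $Z$. The oriented bordism groups of $BU(N+1)$ are torsion in odd degrees \cite{CF64}. So there is an $m\geq1$ such that, for each $F$, the union of $m$ copies of $(F,E)$ bounds a compact oriented manifold $W$ with a Hermitian bundle $\tilde E$. Extend $g_F$ and $\nabla^E$ over $W$, as products near the boundary, and use the resulting connection on
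\[
T\PP(\tilde E)\oplus\R=\pi^*TW\oplus\mathcal V_{\tilde E}.
\]
By \eqref{Eqn:Boundary}, the union of the manifolds $\PP(\tilde E)$ has the same boundary data as $m$ copies of $Z$, up to exchanging the two lines of $\R^2$. Step 2 gives $m\,\delta(Z)=\sum_F\delta(\PP(\tilde E))$.

\subsubsection*{Step 4: Both terms of $\delta(\PP(\tilde E))$ vanish for odd $N$}
Let $x=c_1(\mathcal O(1))$, and let $\widehat H$ denote the image of relative in absolute cohomology. The Leray-Hirsch theorem gives
\[
\widehat H^{2k}(\PP(\tilde E))=\bigoplus_{j=0}^N\widehat H^{2k-2j}(W)\,x^j .
\]
Since $\dim W=4k-2N$, the summands $j$ and $N-j$ have the same dimension. The sum over $j<N/2$ is therefore half-dimensional, and it is isotropic for degree reasons. Thus $\sigma(\PP(\tilde E))=0$.

The $L$-integral equals $\int_WL(TW)\wedge\pi_*L(\mathcal V_{\tilde E})$, where $\pi_*$ is integration along the fiber. We claim that $\pi_*L(\mathcal V_{\tilde E})=0$ as a form. Every unitary connection is a pullback of the standard connection on the tautological bundle over a Grassmannian \cite{NR61}, so it suffices to treat that bundle. There the form is invariant, hence harmonic, and we only need its cohomology class.

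Let $e_0,\dots,e_N$ be the Chern roots of $\tilde E$. We have $\mathcal V_{\tilde E}\oplus\R\cong\pi^*\tilde E\otimes\mathcal O(1)$ and $\pi_*f(x)=\sum_if(-e_i)/\prod_{j\neq i}(e_j-e_i)$. The class is therefore
\[
\pi_*\prod_{j}\frac{x+e_j}{\tanh(x+e_j)}=\sum_i\prod_{j\neq i}\coth(e_j-e_i)=\frac{1+(-1)^N}{2}=0 .
\]
The middle equality is the residue theorem for $\prod_j\frac{b_jw+1}{b_jw-1}\,\frac{dw}{2w}$ with $b_j=e^{2e_j}$. (This is the classical strict multiplicativity of the $L$-genus.) Hence $\delta(Z)=0$, which proves Theorem \ref{Thm:Lott}.\qed

\section{Local description of the operators}\label{Sect:Local}

We now reduce the analysis to the product cone and compute there. To treat $D$, $\DS$ and $\DS'$ together, we write
\[
P=D+s\,c(\kappa)\varepsilon-\tau\,\widehat c(\varphi_0)\frac{1-\varepsilon}{2},
\qquad(s,\tau)\in\{(0,0),(\tfrac12,0),(\tfrac12,1)\}.
\]
The corresponding operators on $X_F$ are denoted by $D_0$ and $P_0$.

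The operator $P$ is symmetric and has the principal symbol of $D$. In dimension $4k$ the involution $\star$ commutes with $\varepsilon$, and it satisfies $\star d\star=-d^\dagger$ and $\star(\zeta\wedge)\star=(\zeta\wedge)^\dagger$ for real $1$-forms $\zeta$ \cite[Proposition 3.58]{BGV}. The last relation implies $\star(\varphi_0\wedge)\star=-(\varphi_0\wedge)^\dagger$. So $\star$ anti-commutes with $P$, and parts (1) and (3) of Theorem \ref{THM1} are proved. Treating even and odd forms separately, we also get from $[D,f]=c(df)$ that
\begin{equation}\label{Eqn:Factor}
\DS=\rho^{-\varepsilon/2}\,D\,\rho^{-\varepsilon/2}.
\end{equation}

\subsection{Comparison with the product cone}

\begin{lemma}\label{Lem:Compare}
Let $U$ be a conic chart with $r_0$ sufficiently small. There is a bundle map $\Psi$, unitary from the $L^2$-forms of $(U,g_0)$ to those of $(U,g)$, such that $R=\Psi^{-1}P\Psi-P_0$ satisfies
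\[
\norm{Ru}\leq\tfrac12\norm{P_0u}+C\norm u,\qquad u\in\Omega_c(U).
\]
\end{lemma}

\begin{proof}
Let $a$ be the positive $g_0$-symmetric endomorphism of $T^*U$ with $|a\zeta|_g=|\zeta|_{g_0}$. Let $\Psi$ be the induced map on forms, multiplied by $(\vol_{g_0}/\vol_g)^{1/2}$. It preserves degrees, and $(\Psi^{\pm1}-1)/r$ is regular by Lemma \ref{Lem:Polar}. Hence $\Psi^{-1}d\Psi-d$ has the form $rA_1\nabla^0+A_2$ with $A_1,A_2$ regular, and so does its formal adjoint. By the same lemma, conjugating $\kappa\wedge$ and $\varphi_0\wedge$ by $\Psi$ gives $-r^{-1}dr\wedge$ and $r\Theta\wedge$ up to regular terms. Thus
\[
\norm{Ru}\leq C(\norm{r\nabla^0u}+\norm u).
\]
The curvature of $g_0$ is $O(r^{-2})$ and the potential of $P_0$ is $O(r^{-1})$. The Weitzenb\"ock formula for $ru$ therefore gives
\[
\norm{r\nabla^0u}\leq\norm{D_0(ru)}+C\norm u\leq r_0\norm{P_0u}+C\norm u .
\]
The constants do not increase when $r_0$ decreases, and the lemma follows.
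\end{proof}

\subsection{The cone coefficient}

A form on $X_F$ is a function of $r$ with values in $H=\wedge(dr)\otimes L^2(\wedge T^*(F\times Y))$. Let $\nu$ be the operator that equals $q-N$ on forms of degree $q$ along $Y$. As in \cite{BS88,B09}, the map $u\mapsto r^\nu u$ is unitary from $L^2((0,\infty),H)$ onto the $L^2$-forms of $X_F$. It transforms $d$ into $dr\wedge(\partial_r+\nu/r)+d_F+d_Y/r$. Put $\gamma=c(dr)$ and $\widehat\gamma=\widehat c(dr)$. Adding the adjoint and the potential, we obtain
\begin{equation}\label{Eqn:Model}
P_0=\gamma\partial_r+D_F+\frac1r\Big(S-s\gamma\varepsilon-\tau\,\widehat c(\Theta)\frac{1-\varepsilon}{2}\Big),
\qquad S=D_Y+\widehat\gamma\nu .
\end{equation}
The operators $\gamma,\widehat\gamma,D_F,D_Y$ anti-commute with one another, and $\nu$ commutes with the first three. Hence the symmetric operator $S$ anti-commutes with $\gamma$ and with $D_F$.

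By the K\"ahler identities, all coefficients in \eqref{Eqn:Model} commute with $\Delta_F$ and $\Delta_Y$. We call the joint eigenspaces of these two Laplacians in $H$ the {\em modes}. They are finite dimensional, consist of smooth forms, and span a dense subspace.

\begin{lemma}\label{Lem:Gap}
Every eigenvalue $\mu$ of $S$ satisfies $\mu=0$ or $|\mu|\geq1$. If $N$ is odd, then $S^2\geq1$.
\end{lemma}

\begin{proof}
On the symmetric space $Y$, the Laplacian on forms is the Casimir operator of $PU(N+1)$ \cite{IT78}. On the representation with highest weight $m_0\geq\dots\geq m_N$, where the $m_i$ are integers with sum zero, it equals
\[
2\sum_im_i^2+2\sum_{i<j}(m_i-m_j).
\]
(The normalization is fixed by the eigenvalues $4l(l+N)$ on functions, which belong to the weights $(l,0,\dots,0,-l)$.) So every nonzero eigenvalue $\lambda$ of $\Delta_Y$ is at least $4$.

Since $[\nu,D_Y]=d_Y-d_Y^\dagger$, we have
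\[
S^2=\Delta_Y+\nu^2+J,\qquad J=\widehat\gamma(d_Y-d_Y^\dagger),\qquad J^\dagger=J,\qquad J^2=\Delta_Y .
\]
On a mode with $\lambda\geq4$ this gives $S^2\geq\lambda-\sqrt\lambda\geq2$. On a mode with $\lambda=0$ it gives $S^2=\nu^2$. Harmonic forms on $Y$ have even degree, so in that case $\nu$ takes integer values congruent to $N$ modulo $2$.
\end{proof}

\begin{lemma}[Hardy inequalities]\label{Lem:Hardy}
If $N$ is odd, then for all $\omega\in\Omega_c(X_F)$,
\[
\norm{r^{-1}\omega}\leq2\norm{D_0\omega},\qquad\norm\omega\leq2\norm{rD_0\omega}.
\]
\end{lemma}

\begin{proof}
We have $r^{1/2}D_0r^{1/2}=A+S$, where $A=r^{1/2}(\gamma\partial_r+D_F)r^{1/2}$ is symmetric and anti-commutes with $S$. Hence
\[
\norm{r^{1/2}D_0r^{1/2}u}^2=\norm{Au}^2+\norm{Su}^2\geq\norm u^2 .
\]
Take $u=r^{a-1/2}\omega$. Since $D_0r^a=r^aD_0+ar^{a-1}\gamma$, we get
$(1-|a|)\norm{r^{a-1/2}\omega}\leq\norm{r^{a+1/2}D_0\omega}$. Now put $a=\mp1/2$.
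\end{proof}

\section{Essential self-adjointness and discreteness}\label{Sect:SA}

This section completes the proof of Theorem \ref{THM1}. By a {\em cut-off} in a conic chart we mean a smooth function of $(y,r)$, with values in $[0,1]$ and compact support in $\mathring B\times[0,r_0)$. Its differential is bounded, so its commutators with $P$, $P_0$ and $R$ are bounded. Fix finitely many charts as in Lemma \ref{Lem:Compare}, and cut-offs $\phi_1,\dots,\phi_n$ in them whose sum is $1$ near $M^{S^1}$. Then $\phi_0=1-\sum_{j\geq1}\phi_j$ has compact support in $X$.

\subsection{Essential self-adjointness}

\begin{proposition}\label{Prop:SAModel}
If $s=1/2$, or if $N$ is odd, then $P_0$ is essentially self-adjoint on $\Omega_c(X_F)$.
\end{proposition}

\begin{proof}
We must show that an $L^2$-solution of $P_0u=\pm iu$ vanishes. After projecting, we may assume that $u$ takes values in one mode. By \eqref{Eqn:Model} it then solves an ordinary differential equation
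\[
u'=(r^{-1}\Gamma+\Gamma')u,\qquad
\Gamma=\gamma S+s\varepsilon-\tau\gamma\,\widehat c(\Theta)\frac{1-\varepsilon}{2},
\]
with constant matrices $\Gamma,\Gamma'$. The matrix $\gamma S$ is Hermitian, commutes with $\varepsilon$, and has square $S^2$. The last term of $\Gamma$ kills even forms and maps odd forms to even ones, so it does not affect the eigenvalues. These are therefore of the form $\mu\pm s$, with $\mu^2$ an eigenvalue of $S^2$. By Lemma \ref{Lem:Gap} they are real and lie outside $(-1/2,1/2)$.

Suppose $u\neq0$. By the theory of regular singular points \cite[Chapter 4]{CL55},
\[
u(r)=r^a\big(p(\log r)+o(1)\big)\quad\text{as }r\to0,
\]
where $a$ is an eigenvalue of $\Gamma$ and $p$ is a nonzero vector polynomial. Square integrability forces $a>-1/2$, hence $a\geq1/2$, and so $u(r)\to0$. Also $u(r_l)\to0$ for some sequence $r_l\to\infty$. The equation gives $\frac{d}{dr}\inner{\gamma u}{u}=\pm2i|u|^2$. Integrating over $(0,r_l)$ and letting $l\to\infty$ yields $u=0$, a contradiction.
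\end{proof}

\begin{proposition}\label{Prop:SA}
The operators $\DS$ and $\DS'$ are essentially self-adjoint on $\Omega_c(X)$. In the Witt case so is $D$.
\end{proposition}

\begin{proof}
Let $u$ and its distributional image $Pu$ be in $L^2$. We must approximate each $\phi_ju$ by elements of $\Omega_c(X)$ in the graph norm. For $j=0$ this is interior elliptic regularity.

For $j\geq1$ choose cut-offs $\phi',\psi$ in the same chart, with $\phi'=1$ near the support of $\phi_j$ and $\psi=1$ near the support of $\phi'$. The operator $\psi R\psi$ is symmetric on $\Omega_c(X_F)$. By Lemma \ref{Lem:Compare} it has $P_0$-bound at most $1/2$. So $P_1=P_0+\psi R\psi$ is essentially self-adjoint, by Proposition \ref{Prop:SAModel} and the Kato-Rellich theorem \cite[Theorem V.4.4]{K}.

Where $\psi=1$ we have $P_1=\Psi^{-1}P\Psi$. Thus $\Psi^{-1}\phi_ju$, extended by zero, lies in the maximal domain of $P_1$. It is therefore the limit in the graph norm of forms $u_l\in\Omega_c(X_F)$. The forms $\Psi\phi'u_l$ give the required approximation.
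\end{proof}

\subsection{Discreteness in the Witt case}

\begin{proposition}\label{Prop:Discrete}
In the Witt case, every $u$ in the domain of $P$ satisfies
\begin{equation}\label{Eqn:Weight}
\norm{\rho^{-1/2}u}\leq C(\norm{Pu}+\norm u).
\end{equation}
Consequently $D$, $\DS$ and $\DS'$ are discrete.
\end{proposition}

\begin{proof}
We first show that $\norm{r^{-1/2}u}\leq C\norm{P_0u}$ for $u\in\Omega_c(X_F)$ supported in $r\leq1$. For $s=0$ this follows at once from Lemma \ref{Lem:Hardy}. For $s=1/2$, let $w$ and $v$ be the even and odd parts of $u$. By \eqref{Eqn:Factor}, the even and odd parts of $P_0u$ are
\[
r^{-1/2}D_0r^{1/2}v\qquad\text{and}\qquad r^{1/2}D_0r^{-1/2}w-\tau\,\widehat c(r\Theta)v .
\]
As $|r\Theta|\leq C/r$, the two inequalities of Lemma \ref{Lem:Hardy} give
\begin{align*}
\norm{r^{-1/2}v}&\leq2\norm{D_0r^{1/2}v}\leq2\norm{P_0u},\\
\norm{r^{-1/2}w}&\leq2\norm{rD_0r^{-1/2}w}\leq2\norm{P_0u}+C\norm{r^{-1/2}v}.
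\end{align*}

In a chart, Lemma \ref{Lem:Compare} gives $\norm{P_0u}\leq2\norm{P\Psi u}+C\norm u$. Summing over the partition of unity proves \eqref{Eqn:Weight} on $\Omega_c(X)$. It extends to the whole domain by Proposition \ref{Prop:SA} and Fatou's lemma.

Finally, consider a set that is bounded in the graph norm. By \eqref{Eqn:Weight} its $L^2$-mass in $\{\rho<t\}$ is $O(t)$, uniformly. On $\{\rho\geq t\}$ it is precompact by ellipticity and Rellich's lemma. So it is precompact in $L^2$.
\end{proof}

\subsection{The non-Witt case}

\begin{proposition}\label{Prop:NonWitt}
If $N$ is even for some $F$, then neither $\DS$ nor $\DS'$ is discrete.
\end{proposition}

\begin{proof}
Let $\beta$ be a harmonic $N$-form on $Y$ of norm one. Since $\dim F\geq1$, there are eigenfunctions $f$ of $\Delta_F$ of norm one with eigenvalues $\lambda^2\to\infty$. Put
\[
u_\lambda=r^{1/2}e^{-\lambda r}(\lambda f-dr\wedge d_Ff)\wedge\beta .
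\]
This form is even and satisfies $Su_\lambda=0$ and $\gamma D_Fu_\lambda=-\lambda u_\lambda$. So $P_0u_\lambda=0$ by \eqref{Eqn:Model} with $s=1/2$. Moreover $\norm{u_\lambda}^2=1/2$, and the mass of $u_\lambda$ concentrates at $r=0$.

For some chart over $F$, the norms $\norm{\phi_ju_\lambda}$ stay away from zero along a subsequence. By Proposition \ref{Prop:SAModel} and Lemma \ref{Lem:Compare}, the forms $\Psi\phi_ju_\lambda$ lie in the domain of $P$ and have bounded graph norm. They tend weakly to zero, so this subsequence is not precompact in $L^2$.
\end{proof}

Theorem \ref{THM1} is now proved. The next example shows that the conjecture of \cite{O17,O18}, that $\ind(\DS^+)=\sigma_{S^1}(M)$ also in the non-Witt case, fails in general because the index need not exist.

\begin{example}[The $5$-sphere]\label{Ex:S5}
Let $S^1$ rotate the last coordinate of $S^5\subset\C^3$. Then $X$ is an open hemisphere of $S^4$ and $\varphi_0=0$, so $\DS'=\DS$. The closed hemisphere is conformal to the closed unit ball of $\C^2$, by maps of either orientation. For any holomorphic polynomial $f$, the form $f\,d\zeta_1\wedge d\zeta_2$ on the ball is closed and self-dual. It pulls back to a bounded form $\omega$ on $X$ with $d\omega=0$ and $\star\omega=\pm\omega$, where either sign can be arranged. By \eqref{Eqn:Factor} and Proposition \ref{Prop:SA}, $\rho^{1/2}\omega\in\ker\DS$. So the kernel and the cokernel of $\DS^+$ are both infinite dimensional. The same phenomenon is well known for Dirac operators with zigzag boundary conditions; see \cite{H20}.
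\end{example}

\section{The index theorem}\label{Sect:Index}

From now on we assume the Witt condition. By Theorem \ref{THM1}, $\DS^+$ is Fredholm and its index is the trace of $\star$ on $\ker\DS$. We first identify this kernel and then compare it with compactly supported cohomology.

\subsection{The kernel of $\DS$}

Let $\mathcal H$ be the space of $L^2$-forms on $X$ that are closed and co-closed, and let $\mathcal H^{2k}$ be the space of its real elements of degree $2k$.

\begin{proposition}\label{Prop:Kernel}
We have $\mathcal H=\ker D$, and $u\mapsto\rho^{-\varepsilon/2}u$ is an isomorphism from $\ker\DS$ onto $\mathcal H$. The index of $\DS^+$ is the signature of $Q$ on $\mathcal H^{2k}$.
\end{proposition}

\begin{proof}
The identity $\norm{D\omega}^2=\norm{d\omega}^2+\norm{d^\dagger\omega}^2$ holds on $\Omega_c(X)$, which is a core for $D$. Hence $\ker D=\mathcal H$, and this space is finite dimensional by Proposition \ref{Prop:Discrete}.

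By \eqref{Eqn:Factor}, multiplication by $\rho^{-\varepsilon/2}$ is a bijection from the solutions of $\DS u=0$ to the solutions of $D\omega=0$. Both it and its inverse are pointwise bounded by $C\rho^{-1/2}$. So both preserve square integrability of solutions, by \eqref{Eqn:Weight} for $\DS$ and for $D$.

The isomorphism commutes with $\star$. On $\mathcal H$ the involution $\star$ exchanges the degrees $p$ and $4k-p$, and in degree $2k$ it is the Hodge star. Its trace is therefore the signature of $Q$ on $\mathcal H^{2k}$.
\end{proof}

\subsection{Primitives on a projective bundle}

Let $\mathcal F_t\cong\PP(E)$ be the hypersurface $r=t$ around $F$, and let $\norm\cdot_t$ be the $L^2$-norm of its induced metric.

\begin{lemma}\label{Lem:Primitive}
There is a constant $C$ such that, for all $0<t<r_0$, every exact form $\omega$ on $\mathcal F_t$ has a primitive $\beta$ with $\norm\beta_t\leq C\norm\omega_t$.
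\end{lemma}

\begin{proof}
Let $\Omega_q$ be the space of forms on $\PP(E)$ of vertical degree at most $q$, that is, those killed by any $q+1$ successive contractions with vertical vectors. Thus $\Omega_{-1}=0$ and $\Omega_{2N}$ contains all forms. Fix a metric on $\PP(E)$, and let $|\omega|_q$ be the $L^2$-distance from $\omega$ to $\Omega_{q-1}$. By Lemma \ref{Lem:Polar}, $\norm\omega_t$ is comparable to $\sum_{q=0}^{2N}t^{N-q}|\omega|_q$, uniformly in $t$. Call an operator {\em admissible} if it is $L^2$-bounded for the fixed metric and preserves each $\Omega_q$. Such an operator is bounded for $\norm\cdot_t$ uniformly in $t$. So it suffices to find an admissible operator that sends each exact form to a primitive.

Let $x$ be the multiple of $d\theta_E$ with $\pi_*x^N=1$, where $\pi_*$ is fiber integration, normalized to commute with $d$. On a closed manifold write $d^\dagger\Delta^{-1}$ for the usual bounded homotopy operator, which vanishes on harmonic forms. Define
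\[
\Pi\omega=\sum_{j=0}^N\pi^*\pi_*(\omega\wedge x^{N-j})\wedge x^j,\qquad
G\omega=\sum_{j=0}^N\pi^*\big(d_F^\dagger\Delta_F^{-1}\pi_*(\omega\wedge x^{N-j})\big)\wedge x^j .
\]
For $\omega\in\Omega_q$ only the terms with $2j\leq q$ survive, so $\Pi$ and $G$ are admissible. If $\omega$ is exact, then $\Pi\omega=dG\omega$. The harmonic forms of a fiber are spanned by the powers of $x$. Hence the map induced by $\Pi$ on $\Omega_q/\Omega_{q-1}$ is the fiberwise harmonic projection.

Choose a finite partition of unity $\{\chi_i\}$ on $F$, subordinate to unitary trivializations of $E$. In the $i$-th trivialization let $\Pi_i$ be the harmonic projection along $Y$, and let $K_i=d_Y^\dagger\Delta_Y^{-1}$. Then $dK_i+K_id=1-\Pi_i$. The operator $K=\sum\chi_iK_i$ is admissible, and
\[
T:=1-\Pi-dK-Kd=\sum_i\chi_i(\Pi_i-\Pi)-\sum_id\chi_i\wedge K_i .
\]
The right-hand side is $L^2$-bounded and maps $\Omega_q$ to $\Omega_{q-1}$. So $T$ is admissible and $T^{2N+1}=0$.

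For exact $\omega$ we have $\omega=d(G+K)\omega+T\omega$, and in particular $T\omega$ is exact. Iterating, we find the primitive $\beta=\sum_{l=0}^{2N}(G+K)T^l\omega$.
\end{proof}

\subsection{The index formula}

\begin{lemma}\label{Lem:Isotropic}
If $\omega,\omega'\in\mathcal H^{2k}$ are exact on $X$, then $Q(\omega,\omega')=0$.
\end{lemma}

\begin{proof}
By Stokes' theorem,
\[
\int_{r\geq t}\omega\wedge\omega'=\sum_F\int_{\mathcal F_t}\beta\wedge\omega',
\]
where $\beta$ is a primitive of $\omega$. Since $\omega'$ is exact, the right-hand side does not change if $\beta$ is replaced on $\mathcal F_t$ by any other primitive. By Lemma \ref{Lem:Primitive} it is therefore bounded by $C\sum_F\norm\omega_t\norm{\omega'}_t$. Estimate \eqref{Eqn:Weight} for $D$ gives
\[
\int_0^{r_0}\sum_F\norm\omega_t\norm{\omega'}_t\,\frac{dt}{t}<\infty .
\]
So the bound tends to zero along some sequence $t\to0$, while the left-hand side tends to $Q(\omega,\omega')$.
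\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
The space $\mathcal H$ is the orthogonal complement of $d\Omega_c(X)+d^\dagger\Omega_c(X)$ in $L^2$. Let $h$ be the orthogonal projection onto it. Let $\alpha,\alpha'$ be real, closed, compactly supported $2k$-forms. Since $\alpha$ is orthogonal to $d^\dagger\Omega_c(X)$, the difference $\alpha-h\alpha$ lies in the closure of $d\Omega_c(X)$. It therefore pairs to zero under $Q$ with every closed $L^2$-form. Thus
\begin{equation}\label{Eqn:Pairing}
Q(h\alpha,h\alpha')=Q(\alpha,\alpha'),\qquad Q(h\alpha,\omega)=Q(\alpha,\omega)\quad\text{for }\omega\in\mathcal H^{2k}.
\end{equation}

Let $I\subset\mathcal H^{2k}$ be the space of all the forms $h\alpha$. By the first identity, the signature of $Q$ on $I$ is $\sigma_{S^1}(M)$. The form $Q$ is non-degenerate on $\mathcal H^{2k}$, because $Q(\omega,\star\omega)=\norm\omega^2$. Let $I^\perp$ be the annihilator of $I$ under $Q$. By the second identity in \eqref{Eqn:Pairing} and Poincar\'e duality on $X$, the elements of $I^\perp$ are exact. So $I^\perp$ is isotropic by Lemma \ref{Lem:Isotropic}.

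It follows that $I^\perp\subset I$, and that $\mathcal H^{2k}$ is the orthogonal sum of a hyperbolic space and a copy of $I/I^\perp$. Hence $Q$ has the same signature on $\mathcal H^{2k}$ as on $I$. Together with Proposition \ref{Prop:Kernel} and Theorem \ref{Thm:Lott}, this gives
\[
\ind(\DS^+)=\sigma_{S^1}(M)=\int_XL(TX,g).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMP} P. Albin, \'E. Leichtnam, R. Mazzeo and P. Piazza, {\em The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 45} (2012), 241--310.

\bibitem{AS68} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators III}, Ann. of Math. {\bf 87} (1968), 546--604.

\bibitem{BBC08} W. Ballmann, J. Br\"uning and G. Carron, {\em Regularity and index theory for Dirac-Schr\"odinger systems with Lipschitz coefficients}, J. Math. Pures Appl. {\bf 89} (2008), 429--476.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, {\em Heat kernels and Dirac operators}, Springer, 1992.

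\bibitem{B09} J. Br\"uning, {\em The signature operator on manifolds with a conical singular stratum}, Ast\'erisque {\bf 328} (2009), 1--44.

\bibitem{BS88} J. Br\"uning and R. Seeley, {\em An index theorem for first order regular singular operators}, Amer. J. Math. {\bf 110} (1988), 659--714.

\bibitem{Ch80} J. Cheeger, {\em On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. {\bf 36} (1980), 91--146.

\bibitem{CD09} J. Cheeger and X. Dai, {\em $L^2$-cohomology of spaces with nonisolated conical singularities and nonmultiplicativity of the signature}, Progr. Math. {\bf 271}, Birkh\"auser, 2009, 1--24.

\bibitem{CL55} E. A. Coddington and N. Levinson, {\em Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem{CF64} P. E. Conner and E. E. Floyd, {\em Differentiable periodic maps}, Springer, 1964.

\bibitem{D91} X. Dai, {\em Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence}, J. Amer. Math. Soc. {\bf 4} (1991), 265--321.

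\bibitem{HLV} L. Hartmann, M. Lesch and B. Vertman, {\em On the domain of Dirac and Laplace type operators on stratified spaces}, arXiv:1709.01636.

\bibitem{H20} M. Holzmann, {\em A note on the three dimensional Dirac operator with zigzag type boundary conditions}, arXiv:2006.16739.

\bibitem{H05} E. Hunsicker, {\em Hodge and signature theorems for a family of manifolds with fibration boundary}, arXiv:math/0501096.

\bibitem{IT78} A. Ikeda and Y. Taniguchi, {\em Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\C)$}, Osaka J. Math. {\bf 15} (1978), 515--546.

\bibitem{K} T. Kato, {\em Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{L00} J. Lott, {\em Signatures and higher signatures of $S^1$-quotients}, Math. Ann. {\bf 316} (2000), 617--657.

\bibitem{MM90} R. Mazzeo and R. Melrose, {\em The adiabatic limit, Hodge cohomology and Leray's spectral sequence for a fibration}, J. Differential Geom. {\bf 31} (1990), 185--213.

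\bibitem{NR61} M. S. Narasimhan and S. Ramanan, {\em Existence of universal connections}, Amer. J. Math. {\bf 83} (1961), 563--572.

\bibitem{O17} J. C. Orduz, {\em Induced Dirac-Schr\"odinger operators on $S^1$-semi-free quotients}, arXiv:1711.04196.

\bibitem{O18} J. C. Orduz, {\em The $S^1$-equivariant signature for semi-free actions as an index formula}, arXiv:1802.04840.

\end{thebibliography}
\end{document}
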